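\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\sLie}{\hat{\mathcal L}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A direct classification of the conserved currents\\
of massless fields of spin $s\ge 1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Anco and Pohjanpelto that every local
conserved current of a free massless field of spin $s\ge1/2$ in Minkowski space
is equivalent to a sum of elementary, stress-energy, zilch and chiral currents
and their higher order extensions. The proof includes the bounds on the orders
and the count of independent currents. It works with the current itself, and
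uses neither characteristics nor adjoint symmetries. When derivatives of the
field are written as monomials in two spinors, the leading term of a conserved
current becomes a linear relation among the four components of total momentum.
For three fields all such relations are trivial, which removes the cubic
remainder in Taylor's formula. For two fields a relation is determined, up to
trivial ones, by its value at opposite momenta, and this value is a Killing
spinor.
\end{abstract}

\section{Introduction}

Free massless fields in flat spacetime have infinitely many local conservation
laws. For the electromagnetic field these include the stress-energy currents,
Lipkin's zilch currents \cite{Lipkin}, and the currents of odd duality parity
found by Fushchich and Nikitin \cite{FN}. Anco and Pohjanpelto proved that these
three families, their extensions by conformal Lie derivatives, and the linear
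currents exhaust all possibilities. They did so first for spin $1$
\cite{maxwell} and then for every spin $s\ge1/2$ \cite{AP}; see also the survey
\cite{survey}.

Their proof has several stages. Classes of currents are matched with classes of
characteristics. All adjoint symmetries are found by solving their determining
equations. A homotopy formula turns each adjoint symmetry into a current, and
the characteristics of these currents are computed to see which survive.
Finally, the survivors are compared with the three families. For the details of
several stages, Ref.~\cite{AP} refers to the spin $1$ analysis in
Ref.~\cite{maxwell}. We know of no later proof of the full theorem.

In this paper we replace all of these stages by a single descent on the number
of derivatives in the current. The descent rests on one lemma about four
quadratic polynomials. We also prove the factorization of Killing spinors into
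twistors \cite{PR}, which is quoted in Ref.~\cite{AP}. No result of
Refs.~\cite{maxwell,AP} is used. The outside facts needed are Hilbert's
Nullstellensatz, the Poincar\'e lemma, and the conformal invariance of the field
equations, which already enters the definition of the currents.

Several ideas come from earlier work. The closest is the unfolded approach to
massless fields, in which derivatives are encoded by auxiliary spinors. In that
setting Gelfond, Skvortsov and Vasiliev constructed bilinear currents for all
spins \cite{GSV}. Gelfond and Vasiliev determined which members of a large
family of bilinear currents are exact \cite{GV1}, and computed the
$\sigma_-$-cohomology for products of any number of fields by Young diagram
methods \cite{GV2}. The $\sigma_-$ complex is dual to the Koszul complex behind
our Lemma~\ref{cycles}, so that lemma is an elementary treatment of a small part
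of this cohomology. Those papers concern multilinear expressions rather than
arbitrary local currents. Linearizing a conservation law and filtering by its
symbol are standard in the work of Vinogradov \cite{Vin} and of Bryant and
Griffiths \cite{BG}. Identifying a symbol with a Killing tensor and subtracting
a known object with that symbol is the method of Ref.~\cite{maxwell} for adjoint
symmetries and of Eastwood \cite{Eastwood} for symmetries of the Laplacian.

In Sec.~\ref{results} we state the results and set up the method.
Sec.~\ref{leading} contains the algebra, and Sec.~\ref{currents} completes the
proof of the classification. The independent currents are counted in
Sec.~\ref{count}, and Sec.~\ref{remarks} has some closing remarks.

\section{Method and main results}\label{results}

We follow the spinor conventions of Ref.~\cite{PR} and put $k=2s\ge1$. The field
is a symmetric spinor on $\mathbb R^4$ satisfying
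\begin{equation}\label{field}
\partial^{A_1A'}\phi_{A_1\cdots A_k}=0 .
\end{equation}
This equation and its derivatives say exactly that each array
$\partial_{C_1C_1'}\cdots\partial_{C_pC_p'}\phi_{A_1\cdots A_k}$ is symmetric in
all its unprimed indices, and hence also in its primed indices. The prolonged
solution space therefore has as coordinates the point $x$ and the symmetric
spinors
\begin{equation}\label{jets}
u=\bigl(\phi_{A_1\cdots A_{k+p}A_1'\cdots A_p'}\bigr)_{p\ge0},
\end{equation}
which form Penrose's exact set of fields. Every finite part of $u$ is the jet of
a solution, namely of the corresponding Taylor polynomial. A \emph{local
function of order $q$} is a smooth function of $x$ and of the variables
\eqref{jets} with $p\le q$. The total derivative $D_{AA'}$ differentiates in $x$
and appends the indices $AA'$ to the variables \eqref{jets} and their
conjugates.

A \emph{conserved current} is a real vector $\Psi^a$ of local functions with
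$D_a\Psi^a=0$. It is \emph{trivial} if $\Psi^a=D_b\Theta^{ab}$ for a skew tensor
$\Theta^{ab}$ of local functions. Two currents are \emph{equivalent}, written
$\simeq$, if their difference is trivial. These are the definitions of
Ref.~\cite{AP}, restricted to the solution space, where all the conditions are
imposed. The \emph{weight} of a current quadratic in $u$ is the largest total
number of derivatives on the fields in any of its terms.

\subsection{Classification results}

Let $\zeta^{AA'}$ be a real conformal Killing vector and $Y^{A'B'}$ a conformal
Killing--Yano tensor in spinor form, so that
$\partial_{(B}^{(B'}\zeta_{A)}^{A')}=0$ and $\partial_C^{(C'}Y^{A'B')}=0$.
Conformal invariance of \eqref{field} \cite[Sec.~5.7]{PR} means that the
weighted Lie derivative
\[
\sLie_\zeta\phi_{A_1\cdots A_k}=\zeta^a\partial_a\phi_{A_1\cdots A_k}
+s\,(\partial_{B'(A_1}\zeta^{BB'})\,\phi_{A_2\cdots A_k)B}
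+\tfrac{1-s}{4}(\partial_a\zeta^a)\,\phi_{A_1\cdots A_k}
\]
is a solution whenever $\phi$ is. Write $\phi^{(n)}=(\sLie_\zeta)^n\phi$, and let
$\Upsilon$ be the symmetrized product of $k$ copies of $Y$. For two solutions
$\phi,\psi$ define
\begin{align}
t_{AA'}(\phi,\bar\psi)&=\zeta^{A_2A_2'}\cdots\zeta^{A_kA_k'}\,
\phi_{AA_2\cdots A_k}\bar\psi_{A'A_2'\cdots A_k'},\label{t}\\
v_{AA'}(\bar\phi,\bar\psi)&=\Bigl(\Upsilon^{A_1'\cdots A_k'B_1'\cdots B_k'}
\partial_{AA_1'}\bar\phi_{B_1'\cdots B_k'}\notag\\
&\qquad+\tfrac{k+1}{2k+1}
\bigl(\partial_{AA_1'}\Upsilon^{A_1'\cdots A_k'B_1'\cdots B_k'}\bigr)
\bar\phi_{B_1'\cdots B_k'}\Bigr)\bar\psi_{A'A_2'\cdots A_k'}.\label{v}
\end{align}
The stress-energy, zilch and chiral currents of Ref.~\cite{AP} are, for
$n\ge0$,
\[
T^{(n)}=2\,t(\phi^{(n)},\bar\phi^{(n)}),\qquad
Z^{(n)}=\ii\,t(\phi^{(n+1)},\bar\phi^{(n)})+\cc,\qquad
V^{(n)}=v(\bar\phi^{(n)},\bar\phi^{(n+1)})+\cc
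\]
They have orders $n$, $n+1$, $n+1$ and weights $2n$, $2n+1$, $2n+2$. The
elementary currents are
\begin{equation}\label{W}
W_{AA'}=\omega_A{}^{A_2'\cdots A_k'}\bar\phi_{A'A_2'\cdots A_k'}+\cc,
\qquad\text{where}\quad
\partial^{A(A_1'}\omega_A{}^{A_2'\cdots A_k')}=0 ,
\end{equation}
with $\omega(x)$ symmetric in its primed indices. By a \emph{twistor} we mean a
field $\nu^{A'}=c^{A'}+\rho_Ax^{AA'}$ with constant $c$ and $\rho$. It gives the
special solutions
\begin{equation}\label{special}
\zeta^{AA'}=\bar\nu^A\nu^{A'},\qquad Y^{A'B'}=\nu^{A'}\nu^{B'} .
\end{equation}

\begin{proposition}\label{conserved}
The currents $W$, $T^{(n)}$, $Z^{(n)}$ and $V^{(n)}$ are conserved.
\end{proposition}

The main result is Theorem~2.2 of Ref.~\cite{AP}, with the small addition in its
last sentence.

\begin{theorem}\label{main}
Let $s\ge1/2$. Every conserved current of order $q\ge0$ is equivalent to the sum
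of an elementary current $W$ and a real linear combination of currents $T^{(n)}$
with $0\le n\le q$, and $Z^{(n)}$, $V^{(n)}$ with $0\le n\le q-1$, for various
$\zeta$ and $Y$. In each term, $\zeta$ and $Y$ can be taken of the form
\eqref{special} for a single twistor.
\end{theorem}

Rescaling the twistors makes every coefficient $\pm1$, as in Ref.~\cite{AP}. The
one exception is $T^{(0)}$ for $s=1/2$, which does not involve $\zeta$ and so
must keep a real coefficient.

The count is made by weight, as in Corollary~4.7 of Ref.~\cite{AP}.

\begin{theorem}\label{numbers}
Modulo quadratic currents of lower weight, the equivalence classes of the
currents $T^{(n)}$, $Z^{(n)}$, $V^{(n)}$ span real vector spaces of the
respective dimensions
\begin{align*}
N_T(n)&=\tfrac13(s+n)^2(2s+2n+1)^2(4s+4n+1),\\
N_Z(n)&=\tfrac13(s+n+1)^2(2s+2n+1)^2(4s+4n+3),\\
N_V(n)&=\tfrac23(n+1)(2n+3)(2s+n+1)(4s+2n+3)(4s+4n+5).
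\end{align*}
For $q\ge1$, the classes of quadratic currents of order $q$, modulo those of
lower order, form a space of dimension $N_T(q)+N_Z(q-1)+N_V(q-1)$. For nonzero
$\zeta$ and $Y$, the currents $T^{(n)},Z^{(n)},V^{(n)}$ are non-trivial and are
not equivalent to currents of lower order.
\end{theorem}

\subsection{Preliminaries}

Introduce independent commuting variables $\lambda_A,\mu_{A'}$, and identify
\begin{align*}
\phi_{A_1\cdots A_{k+p}A_1'\cdots A_p'}&\ \longleftrightarrow\
\lambda_{A_1}\cdots\lambda_{A_{k+p}}\,\mu_{A_1'}\cdots\mu_{A_p'},\\
\bar\phi_{A_1'\cdots A_{k+p}'A_1\cdots A_p}&\ \longleftrightarrow\
\mu_{A_1'}\cdots\mu_{A_{k+p}'}\,\lambda_{A_1}\cdots\lambda_{A_p}.
\end{align*}
Linear expressions in the derivatives of $\phi$ then correspond one-to-one to
the space $M_+$ of polynomials with $\deg\lambda-\deg\mu=k$. Those in the
derivatives of $\bar\phi$ correspond to the space $M_-$ with
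$\deg\lambda-\deg\mu=-k$. The operator $D_{AA'}$ becomes multiplication by
$\lambda_A\mu_{A'}$. Complex conjugation conjugates the coefficients and
interchanges $\lambda$ and $\mu$.

Now take further copies $u_1,\dots,u_m$ of $u$, and let $D_a$ act on all of
them. An \emph{$m$-linear form} is a complex-valued expression that is
real-linear in each $u_i$, with local functions of $(x,u)$ as coefficients. It
is the same thing as a polynomial in $m$ pairs $(\lambda_i,\mu_i)$. It splits
into \emph{types} $M_\pm\otimes\cdots\otimes M_\pm$, and into \emph{weights},
where weight counts the derivatives on $u_1,\dots,u_m$ only. By the Leibniz
rule,
\begin{equation}\label{D}
D_a=D_a^\circ+P_a,\qquad P_{AA'}=\sum_{i=1}^m\lambda_{iA}\mu_{iA'},
\end{equation}
where $D^\circ_a$ is the total derivative of the coefficients. Both terms
preserve type. The first preserves weight and the second raises it by one. So if
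$J^a=J^a_w+J^a_{w-1}+\cdots$ is an $m$-linear conserved current, arranged by
decreasing weight, then
\begin{equation}\label{top}
P_aJ^a_w=0,\qquad D^\circ_aJ^a_w+P_aJ^a_{w-1}=0 .
\end{equation}

Call a vector $J^a$ a \emph{cycle} if $P_aJ^a=0$, and a \emph{boundary} if
$J^a=P_b\Theta^{ab}$ for some skew polynomial $\Theta^{ab}$. If a boundary has a
definite type and weight $w$, then by homogeneity $\Theta$ can be taken of the
same type and of weight $w-1$. In particular, a boundary of weight $0$ is zero.
The basic step of the proof is the following.

\medskip\noindent
\textbf{Descent.} \emph{If the leading term $J_w^a$ of a conserved current is a
boundary $P_b\Theta^{ab}$, then $J^a-D_b\Theta^{ab}$ is a conserved current of
weight less than $w$.}
\medskip

Theorem~\ref{main} is now proved in three steps:

(i) decide which cycles are boundaries for $m=1,2,3$;

(ii) expand the current by Taylor's formula, and apply descent to the linear
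term and to the cubic remainder;

(iii) match the leading term of the quadratic part with those of
$T^{(n)},Z^{(n)},V^{(n)}$, subtract, and apply descent.

\section{Classification of leading terms}\label{leading}

\subsection{Cycles and boundaries}

We begin with a standard fact about Gr\"obner bases \cite[Ch.~15]{Eisenbud},
whose proof is short enough to include.

\begin{lemma}\label{coprime}
Let $p_1,\dots,p_r$ be complex polynomials whose leading monomials
$e_1,\dots,e_r$, for some monomial order, are squarefree and pairwise coprime.

{\rm(i)} If $\sum g_ip_i=0$, then $g_i=\sum_j\theta_{ij}p_j$ with $\theta_{ij}$
skew.

{\rm(ii)} A polynomial vanishing at all common zeros of the $p_i$ lies in the
ideal they generate.
\end{lemma}

\begin{proof}
Changing $g_i$ by $\sum_j\theta_{ij}p_j$, with $\theta$ skew, does not change
$\sum g_ip_i$. Divide $g_r$ by $p_1,\dots,p_{r-1}$ and use such a change to
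replace $g_r$ by the remainder. Then treat $g_{r-1}$, and so on. In the end no
monomial of $g_i$ is divisible by an $e_j$ with $j<i$. By coprimality, the
nonzero products $g_ip_i$ now have distinct leading monomials, which cannot
cancel. This proves (i). It also shows that the leading monomial of any nonzero
element of the ideal is divisible by some $e_i$.

For (ii), let $h$ be the remainder of the given polynomial on division by the
$p_i$. If $h\ne0$, no $e_i$ divides its leading monomial. Since the $e_i$ are
squarefree, the same holds for every power of $h$. But some power of $h$ lies in
the ideal, by the Nullstellensatz. Hence $h=0$.
\end{proof}

To apply this to $P_a$, let spinor indices take the values $0,1$. Give
$\lambda_{iA}$ the height $i(2A+2-i)$ and $\mu_{iA'}$ the height $2iA'$. Order
monomials by degree, then by total height, then lexicographically. The height of
$\lambda_{iA}\mu_{iA'}$ is $2i(A+A'+1)-i^2$, which is greatest at $i=A+A'+1$.
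For $m=3$, the leading monomials of $P_{00'},P_{01'},P_{10'},P_{11'}$ are
therefore
\begin{equation}\label{lead}
\lambda_{1,0}\,\mu_{1,0'},\qquad\lambda_{2,0}\,\mu_{2,1'},\qquad
\lambda_{2,1}\,\mu_{2,0'},\qquad\lambda_{3,1}\,\mu_{3,1'} .
\end{equation}
So Lemma~\ref{coprime} applies to all four components when $m=3$, and to the
first three when $m=2$.

We shall often use the fact that polynomials with $X^A\lambda_A=0$ have the form
$X^A=X\lambda^A$, and likewise for $\mu$.

\begin{lemma}\label{cycles}
Let $J$ be a cycle of definite type and of weight $w$.

{\rm(a)} Let $m=1$ and let the type be $M_+$. If $w\ge1$, then $J$ is a
boundary. If $w=0$, then $J^{AA'}=\lambda^A\gamma^{A'}(\lambda)$.

{\rm(b)} Let $m=2$ and let the type be $M_\pm\otimes M_-$. On the set
\begin{equation}\label{slice}
(\lambda_1,\mu_1)=(\lambda,\mu),\qquad(\lambda_2,\mu_2)=(-\lambda,\mu),
\end{equation}
one has $J^{AA'}=f\,\lambda^A\mu^{A'}$ for a polynomial $f(\lambda,\mu)$, and
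$J$ is a boundary if and only if $f=0$.

{\rm(c)} If $m=3$, then $J$ is a boundary.
\end{lemma}

\begin{proof}
We may assume that $J$ has constant coefficients. Indeed, if $J=\sum F_iJ_i$
with linearly independent functions $F_i$ and constant coefficient $J_i$, then
each $J_i$ inherits the hypotheses.

(a) For symmetric $\theta$, the vectors $\theta^{AB}\lambda_B\mu^{A'}$ and
$\theta^{A'B'}\lambda^A\mu_{B'}$ are boundaries, with
$\Theta=\theta^{AB}\epsilon^{A'B'}$ and $\Theta=\epsilon^{AB}\theta^{A'B'}$. The
cycle condition gives $J^{AA'}\lambda_A=h\mu^{A'}$. If $w=0$, then $J$ is
independent of $\mu$, so $h=0$ and the claim follows.

Let $w\ge1$. As $h$ has degree at least $2$ in $\lambda$, we can write
$h=\theta^{AB}\lambda_A\lambda_B$. Subtracting the first kind of boundary leaves
$J^{AA'}=\lambda^A\gamma^{A'}$. Next, $\gamma^{A'}\mu_{A'}$ has degree
$w+1\ge2$ in $\mu$, so it equals $\theta^{A'B'}\mu_{A'}\mu_{B'}$. Subtracting
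the second kind leaves $J^{AA'}=g\lambda^A\mu^{A'}$. Finally, $g$ has degree
$k+w-1\ge1$ in $\lambda$, so $g=g^B\lambda_B$. Thus $J$ is the boundary of the
first kind with $\theta^{AB}=\lambda^Ag^B+\lambda^Bg^A$.

(b) Differentiate $P_aJ^a=0$ with respect to $\mu_i$ and $\lambda_i$. At every
point where $P=0$ this gives
\begin{equation}\label{annih}
J^{AA'}\lambda_{iA}=0,\qquad J^{AA'}\mu_{iA'}=0\qquad(i=1,2).
\end{equation}
Since $P=0$ on \eqref{slice}, $J$ has the stated form there, and $f=0$ for a
boundary.

Conversely, suppose $f=0$. We claim that $J$ vanishes wherever $P$ does. There
are three cases.
\begin{itemize}
\item If $\lambda_1,\lambda_2$ are linearly independent, then $J=0$ by
\eqref{annih}.
\item If $\lambda_1=\lambda_2=0$, then \eqref{annih} gives $J=0$ for independent
$\mu_1,\mu_2$, and hence for all $\mu_1,\mu_2$ by continuity.
\item Otherwise $(\lambda_1,\lambda_2)=(b\lambda,-c\lambda)$ with $\lambda\ne0$
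and $(b,c)\ne(0,0)$, and $P=0$ forces $(\mu_1,\mu_2)=(c\mu,b\mu)$ for some
$\mu$. When $bc\ne0$, the scaling
$(\lambda_2,\mu_2)\mapsto(\tau\lambda_2,\tau^{-1}\mu_2)$ with $\tau=b/c$ moves
the point into \eqref{slice} and multiplies $J$ by $\tau^{-k}$. So $J=0$, and
the case $bc=0$ follows by continuity.
\end{itemize}
Now consider a common zero of $P_{00'},P_{01'},P_{10'}$. There $J^{11'}=0$: this
follows from the claim if $P_{11'}=0$, and from $P_aJ^a=0$ if $P_{11'}\ne0$. By
Lemma~\ref{coprime}(ii), $J^{11'}$ lies in the ideal generated by these three
components, so subtracting a boundary makes $J^{11'}=0$. What remains is a
relation among the same three components, and it is a boundary by
Lemma~\ref{coprime}(i).

(c) This is Lemma~\ref{coprime}(i), applied with \eqref{lead}.
\end{proof}

\subsection{Killing spinors}

Let $\K_{j,l}$ be the space of polynomials $f(x;\lambda,\mu)$, homogeneous of
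degree $j$ in $\lambda$ and $l$ in $\mu$ and with coefficients smooth in $x$,
that satisfy
\[
\nabla f=0,\qquad\nabla=\lambda^A\mu^{A'}\partial_{AA'} .
\]
The coefficients of such an $f$ form a Killing spinor of type $(j,l)$. The
operator $\nabla$ is a derivation, and it annihilates $\lambda$, $\mu$,
$\alpha^A=x^{AA'}\mu_{A'}$ and $\beta^{A'}=x^{AA'}\lambda_A$. Hence, for a
twistor, it annihilates
\[
\nu=\nu^{A'}\mu_{A'}=c^{A'}\mu_{A'}+\rho_A\alpha^A,\qquad
\bar\nu=\bar c^A\lambda_A+\bar\rho_{A'}\beta^{A'} .
\]

\begin{lemma}\label{killing}
The space $\K_{j,l}$ is spanned over $\mathbb C$ by the products
$\bar\nu^j\nu^l$, and its dimension is
$\frac1{12}(j+1)(j+2)(l+1)(l+2)(j+l+3)$. If $j\ne l$, these products span it
over $\mathbb R$. If $j=l$, their real span consists of the $f$ with
$\bar f=f$.
\end{lemma}

\begin{proof}
\emph{Each $f\in\K_{j,l}$ is polynomial in $x$.} Expand $f=\sum f_r$ and
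$\nabla=\nabla_0+\nabla_1+\nabla_2$ by degree in
$(\lambda-\lambda_*,\mu-\mu_*)$, for fixed spinors $\lambda_*,\mu_*$. The
$\nabla_i$ commute, and $\nabla_0f_r=-\nabla_1f_{r-1}-\nabla_2f_{r-2}$. By
induction $\nabla_0^{r+1}f_r=0$, so $\nabla_0^{j+l+1}f=0$. Taking basis spinors
for $\lambda_*,\mu_*$ shows that a power of each $\partial_{AA'}$ annihilates
$f$. So $f$ is a polynomial, and we may let $x$ be complex.

\emph{Each $f$ lies in the ring $\mathcal R$ generated by
$\lambda,\mu,\alpha,\beta$.} Since $\nabla f=0$, the value of $f$ is unchanged
when $x$ is replaced by
$\hat x^{AA'}=x^{AA'}-x^{00'}\lambda^A\mu^{A'}/(\lambda^0\mu^{0'})$. Now
\[
\lambda^0\mu^{0'}\hat x^{AA'}
=\lambda^0(\mu^{0'}x^{AA'}-\mu^{A'}x^{A0'})
+\mu^{A'}(\lambda^0x^{A0'}-\lambda^Ax^{00'}),
\]
and each bracket is zero or a component of $\alpha$ or $\beta$. Thus
$(\lambda^0\mu^{0'})^Nf\in\mathcal R$ for some $N$, and it remains to cancel the
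factors.

The generators satisfy $Q=\lambda_A\alpha^A-\mu_{A'}\beta^{A'}=0$. Conversely,
every zero of $Q$ with $\lambda\ne0\ne\mu$ comes from some $x$. Indeed, in
suitable bases $\alpha$ and $\beta$ prescribe a column and a row of $x$, and
$Q=0$ says that the common entry agrees. Suppose now that
$\lambda^0g=G(\lambda,\mu,\alpha,\beta)$, where $g$ and $G$ are polynomials.
Then $G$ vanishes on a dense subset of the quadric $\{\lambda^0=Q=0\}$, which
has rank $6$ and so is irreducible. Hence $G=\lambda^0G_1+QG_2$, and
$g=G_1\in\mathcal R$. The factor $\mu^{0'}$ is cancelled in the same way.

\emph{Dimension and span.} The same density argument, applied to $Q$ itself,
gives $\mathcal R=\mathbb C[\lambda,\beta,\mu,\alpha]/(Q)$. The dimension of
$\K_{j,l}$ is therefore
$\binom{j+3}3\binom{l+3}3-\binom{j+2}3\binom{l+2}3$, which is the stated number.
Regard $\bar\nu^j\nu^l$ as a polynomial in $c,\rho,\bar c,\bar\rho$. Its
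coefficients lie in the span of its values, and they are nonzero multiples of
all the monomials of degree $j$ in $(\lambda,\beta)$ and $l$ in $(\mu,\alpha)$.
So these products span $\K_{j,l}$. If $j\ne l$, a change in the phase of $\nu$
multiplies $\bar\nu^j\nu^l$ by an arbitrary phase. If $j=l$, the products are
real, and we take real parts.
\end{proof}

\section{Classification of conserved currents}\label{currents}

We first check the listed currents. For the chiral ones we use Penrose's
lowering and raising of helicity by a twistor \cite[Sec.~6.4]{PR}.

\begin{proof}[Proof of Proposition~\ref{conserved}]
For $W$ this follows at once from \eqref{field} and \eqref{W}. For the others it
suffices to show that \eqref{t} and \eqref{v} are divergence free. In
$\partial^{AA'}t_{AA'}$, the derivatives of the fields drop out by
\eqref{field}. The derivatives of $\zeta$ appear symmetrized in both kinds of
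index, so they vanish too.

The expression \eqref{v} is linear in $\Upsilon$, which defines an element of
$\K_{0,2k}$. By Lemma~\ref{killing} we may take $\Upsilon$ to be a product of
$2k$ copies of a twistor $\nu^{A'}$. Put
\[
\chi_{A'}=\nu^{A_2'}\cdots\nu^{A_k'}\bar\psi_{A'A_2'\cdots A_k'},\qquad
g=\nu^{B_1'}\cdots\nu^{B_k'}\bar\phi_{B_1'\cdots B_k'},\qquad
\eta_A=\nu^{B'}\partial_{AB'}g+\rho_Ag .
\]
We have $\partial_{AA'}\nu^{B'}=\rho_A\delta_{A'}^{B'}$, so the divergence of
$\Upsilon$ is $(2k+1)\rho_A$ times $2k-1$ copies of $\nu$. The two terms of
\eqref{v} then give
\[
v_{AA'}=\bigl(\nu^{B'}\partial_{AB'}g-k\rho_Ag+(k+1)\rho_Ag\bigr)\chi_{A'}
=\eta_A\chi_{A'} .
\]
Because $\partial^{AA'}\nu^{B'}=\rho^A\epsilon^{A'B'}$ is skew in $A'B'$, we get
$\partial^{AA'}\chi_{A'}=0$. Likewise $g=\nu^{A'}\tilde\chi_{A'}$ with
$\partial^{AA'}\tilde\chi_{A'}=0$, and therefore
$\Box g=2\rho^A\epsilon^{B'A'}\partial_{AB'}\tilde\chi_{A'}=0$. Consequently
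\[
\partial^{AA'}\eta_A=\rho^A\partial_A{}^{A'}g+\rho_A\partial^{AA'}g
+\nu^{B'}\partial^{AA'}\partial_{AB'}g=0,
\]
since the first two terms cancel and the last is a multiple of $\Box g$. Hence
$\partial^{AA'}v_{AA'}=0$.
\end{proof}

\begin{proposition}\label{taylor}
A conserved current $\Psi$ of order $q$ is equivalent to $W+\Psi_2$, where $W$
is elementary and $\Psi_2$ is a quadratic conserved current of weight at most
$2q$.
\end{proposition}

\begin{proof}
Since $D_a$ acts linearly on the variables \eqref{jets}, it commutes with
replacing $u$, or any copy of $u$, by a constant linear combination of copies.
Hence the Taylor terms $\Psi_0,\Psi_1,\Psi_2$ of $\Psi$ at $u=0$ are conserved,
and so is the trilinear current
\[
J^a(x,u;u_1,u_2,u_3)=
\frac{\partial^3}{\partial\tau_1\partial\tau_2\partial\tau_3}\Big|_{\tau=0}
\Psi^a(x,u+\tau_1u_1+\tau_2u_2+\tau_3u_3).
\]
By Lemma~\ref{cycles}(c), descent can be repeated until nothing is left of $J$.
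Thus $J^a=D_b\Theta^{ab}$ for a skew trilinear form $\Theta$, which we may take
to be real. Taylor's formula now gives
\[
\Psi^a-\Psi^a_0-\Psi^a_1-\Psi^a_2
=\tfrac12\int_0^1(1-\tau)^2J^a(x,\tau u;u,u,u)\,d\tau
=D_b\Bigl(\tfrac12\int_0^1(1-\tau)^2\Theta^{ab}(x,\tau u;u,u,u)\,d\tau\Bigr),
\]
so the remainder is trivial.

The term $\Psi_0(x)$ is trivial by the Poincar\'e lemma. The term $\Psi_1$ is
$L+\bar L$, where $L$ is a conserved current of type $M_+$ with coefficients
depending on $x$ alone. By Lemma~\ref{cycles}(a) and descent, we may assume that
$L$ has weight $0$ and $L_{AA'}=\lambda_A\gamma_{A'}(x;\lambda)$. This means
$L_{AA'}=\bar\omega_{A'}{}^{A_2\cdots A_k}\phi_{AA_2\cdots A_k}$ for some
$\omega(x)$. Conservation requires $\lambda_A\partial^{AA'}\gamma_{A'}=0$, which
is the conjugate of the equation in \eqref{W}. So $\Psi_1\simeq W$. Finally,
each factor in $\Psi_2$ carries at most $q$ derivatives.
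\end{proof}

A quadratic conserved current of weight at most $w$ can be written uniquely as
$H+C+\bar C$, where $H$ is real and bilinear in $\phi$ and $\bar\phi$, and $C$
is quadratic in $\bar\phi$. Both $H$ and $C$ are conserved. We regard $H$ as a
bilinear form of type $M_+\otimes M_-$, and $C$ as a symmetric bilinear form of
type $M_-\otimes M_-$. For $J=H$ or $C$, Lemma~\ref{cycles}(b) defines a
\emph{symbol} $\sigma_w(J)$ by
\[
J_w^{AA'}(x;\lambda,\mu;-\lambda,\mu)=\sigma_w(J)\,\lambda^A\mu^{A'} .
\]
To compute it, one replaces $\phi$ by $k$ factors $\lambda$, and $\bar\phi$ by
$k$ factors $\mu$. Each derivative on the first field becomes
$\lambda_B\mu_{B'}$, and each derivative on the second becomes
$-\lambda_B\mu_{B'}$.

\begin{proposition}\label{symbols}
The symbols satisfy
\[
\sigma_w(H)\in\K_{k+w-1,\,k+w-1},\qquad
\overline{\sigma_w(H)}=(-1)^w\sigma_w(H),\qquad
\sigma_w(C)\in\K_{w-1,\,2k+w-1},
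\]
and $\sigma_w(C)=0$ unless $w$ is even and positive. If both symbols vanish,
then $H+C+\bar C$ is equivalent to a quadratic current of weight less than $w$,
or to zero if $w=0$.
\end{proposition}

\begin{proof}
Restrict the second equation in \eqref{top} to the set \eqref{slice}, where
$P=0$. The result is $\nabla\sigma_w(J)=0$. The degrees follow from the rule
above, and they force $\sigma_0(C)=0$.

A term of weight $w$ with $p$ derivatives on the second field acquires the sign
$(-1)^p$. Interchanging the two fields replaces $p$ by $w-p$, and so changes the
sign by $(-1)^w$. Now $C$ is invariant under this interchange, and $H$ is
invariant under the interchange combined with conjugation. This gives both
parity statements.

If the symbols vanish, then $H_w^a=P_b\Theta^{ab}$ and
$C^a_w=P_b\tilde\Theta^{ab}$ by Lemma~\ref{cycles}(b). Set $u_1=u_2=u$ and
subtract the trivial current
$D_b\,{\rm Re}(\Theta^{ab}+2\tilde\Theta^{ab})$. This removes all terms of
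weight $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $z=\zeta^{AA'}\lambda_A\mu_{A'}$ and $y=Y^{A'B'}\mu_{A'}\mu_{B'}$. To
leading order $\sLie_\zeta$ is $\zeta^aD_a$, so it contributes a factor $z$ on
the first field and $-z$ on the second. The second term of \eqref{v} has lower
weight than the first. We can therefore read off the symbols:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&w&\sigma_w(H)&\sigma_w(C)\\ \hline
T^{(n)}&2n&2(-1)^n\,z^{k+w-1}&0\\
Z^{(n)}&2n+1&2\ii(-1)^n\,z^{k+w-1}&0\\
V^{(n)}&2n+2&0&(-1)^{n+1}\,y^kz^{w-1}
\end{array}
\end{equation}
For the choice \eqref{special} we have $z=\bar\nu\nu$ and $y=\nu^2$. By
Lemma~\ref{killing}, the real span of the symbols of weight $w$ in \eqref{table}
then contains every pair of symbols allowed by Proposition~\ref{symbols}.

By Proposition~\ref{taylor}, it suffices to treat a quadratic current of weight
$w\le2q$. Subtract a real combination of the currents of weight $w$ in
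\eqref{table} that has the same symbols. By Proposition~\ref{symbols}, the
difference is equivalent to a quadratic current of lower weight, and we conclude
by induction on $w$. Every current subtracted has weight at most $2q$. This
means $n\le q$ for $T^{(n)}$, and $n\le q-1$ for $Z^{(n)}$ and $V^{(n)}$.
\end{proof}

\section{Independent conserved currents}\label{count}

For the count we need the converse of the last statement in
Proposition~\ref{symbols}.

\begin{lemma}\label{invariant}
If a quadratic current of weight at most $w$ is trivial, then its symbols
$\sigma_w$ vanish.
\end{lemma}

\begin{proof}
We first show that, for $m=2$, a skew $\Theta$ with $P_b\Theta^{ab}=0$ has the
form $P_c\Xi^{abc}$ with $\Xi$ totally skew. Number the components of $P$ from
$1$ to $4$ in the order used in \eqref{lead}. Apply Lemma~\ref{coprime}(i) to
the relation $\sum_{b\le3}P_b\Theta^{4b}=0$. It shows that subtracting some
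$P_c\Xi^{abc}$ makes $\Theta^{4b}=0$. The relation
$\sum_{b\le2}P_b\Theta^{3b}=0$ then allows us to make $\Theta^{3b}=0$ as well.
After that $P_2\Theta^{12}=0$, so $\Theta=0$.

Now let the current be $D_b\Theta^{ab}$. Keep only the quadratic Taylor term of
$\Theta$ and separate the types. For $J=H$ or $C$ this gives
$J^a=D_b\Theta^{ab}$ with a bilinear $\Theta$. If $\Theta$ has weight $r\ge w$,
then $P_b\Theta_r^{ab}=0$, so $\Theta_r^{ab}=P_c\Xi^{abc}$. Replacing
$\Theta^{ab}$ by $\Theta^{ab}-D_c\Xi^{abc}$ lowers its weight and leaves $J$
unchanged. We may thus assume that $\Theta$ has weight less than $w$. Then $J_w$
is a boundary, and its symbol is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numbers}]
Let $\mathcal V^w$ be the space of classes of quadratic currents of weight at
most $w$, with $\mathcal V^{-1}=0$. By Lemma~\ref{invariant}, the symbols are
well defined on $\mathcal V^w/\mathcal V^{w-1}$. By Proposition~\ref{symbols},
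they embed this quotient in the space of allowed pairs. By \eqref{table} and
Lemma~\ref{killing}, the three families span the following spaces of symbols:
\begin{itemize}
\item for $T^{(n)}$, the real elements of $\K_{k+2n-1,\,k+2n-1}$;
\item for $Z^{(n)}$, the imaginary elements of $\K_{k+2n,\,k+2n}$;
\item for $V^{(n)}$, all of $\K_{2n+1,\,2k+2n+1}$.
\end{itemize}
The formula in Lemma~\ref{killing}, doubled in the last case, gives the real
dimensions $N_T(n)$, $N_Z(n)$, $N_V(n)$.

A quadratic current of order $q$ has weight at most $2q$. Conversely, the proof
of Theorem~\ref{main} shows that each class in $\mathcal V^{2q}$ has a
representative of order $q$. The space in the second statement is therefore
$\mathcal V^{2q}/\mathcal V^{2q-2}$, and it has the stated dimension.

Finally, for nonzero $\zeta$ and $Y$, each current in \eqref{table} has a
nonzero symbol, so its class does not lie in $\mathcal V^{w-1}$. If it is
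equivalent to a current of order $q$, then it is also equivalent to the
quadratic Taylor term of that current. Hence $2q\ge w$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The proof shows why the non-trivial currents stop at the quadratic ones. With
three fields, the four components of total momentum satisfy no non-trivial
relation. With two fields this fails, because opposite null momenta can cancel,
and the failure is measured by one scalar function of a point and a null
momentum. Conservation makes this function constant along null geodesics, which
is the Killing spinor equation.

The proof also gives the quadratic currents a common form. For the choice
\eqref{special}, both \eqref{t} and \eqref{v} are products $\eta_A\chi_{A'}$ of
a solution of the Weyl equation and a solution of its conjugate. By
Theorem~\ref{main}, every quadratic conservation law of any spin $s\ge1/2$ is
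thus represented by a sum of real parts of such neutrino-type currents.

\end{document}
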